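\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{A short proof of global rigidity for totally partially hyperbolic actions of semisimple groups}
\author{Claude}
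\date{Autonomous unpublished manuscript}

\begin{abstract}
Damjanovi\'c, Spatzier, Vinhage and Xu classified the volume preserving, totally partially hyperbolic, accessible actions of semisimple Lie groups whose simple factors have higher rank: up to finite covers, they are bi-homogeneous.

We give a short proof of their theorem. An elementary Fourier estimate shows that the field of representations given by cocycle superrigidity is $C^\infty$. Accessibility then yields a smooth metric, and the homogeneous space appears as a bundle of orthonormal frames.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Zimmer program asks to what extent smooth actions of higher rank semisimple Lie groups and their lattices on compact manifolds are algebraic. Its starting point is cocycle superrigidity \cite{Z,FM}: in a suitable measurable frame, the derivative of an ergodic volume preserving action is a linear representation times a compact error. The examples of Katok and Lewis \cite{KL} show that this does not force the action to be algebraic. With enough hyperbolicity it does, as Feres and Labourie \cite{FL} and Goetze and Spatzier \cite{GS} proved under restrictions on the representation. Damjanovi\'c, Spatzier, Vinhage and Xu \cite{DSVX} removed these restrictions for totally partially hyperbolic accessible actions of connected groups. The purpose of this paper is to reprove their main theorem.

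The proof in \cite{DSVX}, the only one we know of, passes through a classification of $\R^k$-actions. It uses the invariance principle, the Burns--Wilkinson ergodicity theorem and Liv\v sic theory to construct nilpotent groups acting along coarse Lyapunov leaves. Extending \cite{SV}, and using the solution of Hilbert's fifth problem, it shows that the free product of these groups acts through a Lie group. It then proves that the resulting conjugacy is smooth, and returns to the semisimple group by theorems of Deodhar and Zeghib. Much of this work is needed because the invariant bundles are only known to be H\"older, so that Lie brackets are unavailable.

We show at the outset that these bundles are $C^\infty$, and none of the tools just listed is then needed. Beyond textbook material, we use only cocycle superrigidity and the classical properties of a partially hyperbolic splitting. Both are stated in Section~\ref{sec:dyn}. No result of \cite{DSVX} is used. Our argument depends on the whole semisimple group, and it does not recover the theorems of \cite{DSVX} on abelian actions.

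The closest earlier work consists of two recent papers on lattices. Lee and Maldonado \cite{LM} classify volume preserving Anosov actions, where there is no center direction. They obtain H\"older continuity of the superrigidity data from the algebra generated by stable projections, developing an idea of Katok, Lewis and Zimmer \cite{KLZ}. Section~\ref{sec:cont} uses the same device. They also shrink a compact structure group until an invariant tensor becomes constant, as we do in Section~\ref{sec:fib}. Rodriguez Hertz and Wang \cite{RHW} classify ergodic volume preserving real-analytic actions on an open dense set, and finish, as we do, with a coframe whose brackets are constant. This last step is Cartan's method of equivalence \cite{St}. The passage from a smooth splitting to a homogeneous structure goes back to \cite{Kanai,BFL}.

The new step is the regularity criterion of Theorem~\ref{thm:reg}, together with the observation that the superrigidity data satisfy it in every direction, including the center. Related frequency-space arguments in dynamics appear in \cite{FKS,GL,GP}, and expansion of covectors under a family of maps is exploited in \cite{DD}. Our treatment of a nonlinear constraint is a simple case of Bony's linearization \cite{Bony}.

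\section{Results}

\subsection{Totally partially hyperbolic actions}
Let $X$ be a closed connected $C^\infty$ manifold of dimension $n$. By a \emph{volume} we mean any probability measure in the Lebesgue class.

A diffeomorphism $a$ is \emph{partially hyperbolic with center $E^c$} if it preserves a continuous splitting $TX=E^s_a\oplus E^c\oplus E^u_a$, with $E^s_a$ and $E^u_a$ nonzero, such that in some Riemannian metric
\[
|Da\,v^s|<1<|Da\,v^u|,\qquad |Da\,v^s|<|Da\,v^c|<|Da\,v^u|
\]
for all unit vectors $v^s,v^c,v^u$ of the three bundles at a common point. It is \emph{accessible} if any two points are joined by finitely many arcs, each inside a stable or an unstable leaf.

Let $G$ be a connected semisimple Lie group with Lie algebra $\mf g$, and let $A=\exp\mf a$ be a maximal $\R$-split Cartan subgroup.

\begin{definition}
An action $G\curvearrowright X$ is \emph{totally partially hyperbolic} if the elements of a dense subset of $A$ are partially hyperbolic with a common center $E^c$. It is \emph{accessible} if, in addition, some element of $A$ is partially hyperbolic with center $E^c$ and accessible.
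\end{definition}

\subsection{Bi-homogeneous actions}
Take a Lie group $H$, a cocompact lattice $\Gamma\subset H$, a homomorphism $q:G\to H$, and a compact subgroup $K\subset H$ centralizing $q(G)$. The action $g\cdot Kh\Gamma=Kq(g)h\Gamma$ on $K\backslash H/\Gamma$ is called \emph{bi-homogeneous}.

\begin{definition}
An action $G\curvearrowright X$ is \emph{finitely covered by a bi-homogeneous action} if it lifts to an action $\hat G\curvearrowright\hat X$, where $\hat G\to G$ and $\hat X\to X$ are finite covers, that is $C^\infty$ conjugate to a bi-homogeneous action.
\end{definition}

\subsection{Rigidity for semisimple group actions}
From now on, \emph{every simple factor of $G$ has real rank at least $2$}, and actions are $C^\infty$. The main theorem is \cite[Theorem 2.5]{DSVX}.

\begin{theorem}\label{thm:main}
Let $G\curvearrowright X$ be totally partially hyperbolic and accessible, and suppose that $A$ preserves a volume. Then the action is finitely covered by a bi-homogeneous action.
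\end{theorem}

\begin{remark}\label{rem:cover}
The proof gives $\hat G=G$ if $G$ is simply connected, as a Lie group or as an algebraic group. It gives an injective $q:\hat G\to H$ if $G$ acts faithfully. Both points are left implicit in the statement in \cite{DSVX}, whose proof passes to the universal cover of $G$. Example~\ref{ex:cover} shows that a cover of $G$ can be necessary, and $q$ cannot be injective if a simple factor acts trivially.
\end{remark}

The central step does not use accessibility.

\begin{theorem}\label{thm:smooth}
Let $G\curvearrowright X$ be totally partially hyperbolic, and suppose that $A$ preserves a volume. If $a\in A$ is partially hyperbolic with center $E^c$, then $E^s_a$, $E^c$ and $E^u_a$ are $C^\infty$.
\end{theorem}

The same proof gives the variant \cite[Theorem 2.13]{DSVX}.

\begin{theorem}\label{thm:B}
Let $G$ act on $X$, and let $a\in A$ be partially hyperbolic with center $E^c$, be accessible, and preserve a smooth volume. Let $\mf b\subset\mf a$ be a subspace whose projection to each simple factor has dimension at least $2$. If the elements of a dense subset of $\exp\mf b$ are partially hyperbolic with center $E^c$, then the action is finitely covered by a bi-homogeneous action.
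\end{theorem}

\section{Outline of the arguments}

Superrigidity gives a representation $\pi_x$ of $\mf g$ on almost every tangent space $T_xX$. In Section~\ref{sec:cont} we write $\pi$ as a polynomial in finitely many stable and unstable projections, so that $\pi$ is H\"older. We also show that the error term $c(g)=Dg\circ\pi(g)^{-1}$ grows subexponentially.

Next we prove that $\pi$ is smooth. The idea is that an oscillation of $\pi$ at high frequency $\xi$ has an amplitude $w$ tangent to the variety of representations. No such $w\ne0$ is fixed by $G$, so some element of $G$ enlarges $w$ without lowering the frequency $\xi$. Since $\pi$ is invariant, there can be no such oscillation. Section~\ref{sec:reg} turns this idea into an estimate, and Section~\ref{sec:smooth} applies it.

Once the stable and unstable bundles are smooth, the Hopf argument and the Frobenius theorem show that $c$ preserves a smooth metric. Thus $G$ acts on the orthonormal frame bundle. In Section~\ref{sec:fib} we show that a minimal invariant principal subbundle is a homogeneous space $H/\Gamma$.

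\section{Examples}

\begin{example}
For a bi-homogeneous action with $K$ acting freely on $H/\Gamma$, right-invariant vector fields identify each tangent space with $\mf h/\mf k$, up to the action of $K$. Here $\pi$ is $\Ad\circ q$, and $c$ preserves the metric given by any $K$-invariant inner product on $\mf h/\mf k$.
\end{example}

\begin{example}\label{ex:cover}
Let $\Gamma\subset SL(5,\R)$ be a torsion-free cocompact lattice and let $z=\diag(-1,-1,-1,-1,1)$. The action of $SL(4,\R)$ on $\{1,z\}\backslash SL(5,\R)/\Gamma$ descends to $G=PSL(4,\R)$ and satisfies the hypotheses of Theorem~\ref{thm:main}. Its Lyapunov functionals include the weights of $\R^4$, which occur in no representation of $G$. So no model has $q$ defined on $G$ itself.
\end{example}

\part{Background and preliminaries}

\section{Dynamical preliminaries}\label{sec:dyn}

Until Section~\ref{sec:end} we replace $G$ by its universal cover, so representations of $\mf g$ and of $G$ are the same thing. We assume that the action is totally partially hyperbolic and that $A$ preserves a volume $\mu$. Fix a countable dense set $\mc D\subset\mf a$ of elements $Z$ for which $\exp Z$ is partially hyperbolic with center $E^c$. Any given such $Z$ may be included in $\mc D$.

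\begin{theorem}[\cite{BP,HPS}; see also {\cite[Theorem 4.11]{CP}}]\label{thm:PH}
The three invariant bundles of a $C^\infty$ partially hyperbolic diffeomorphism are H\"older continuous. The stable and unstable bundles are tangent to foliations with smooth leaves.
\end{theorem}

\begin{theorem}[Cocycle superrigidity, \cite{Z}, {\cite[Theorem 1.4]{FM}}]\label{thm:super}
Let $\nu$ be an ergodic $G$-invariant probability measure on $X$. There are a representation $\rho:G\to GL(n,\R)$, a compact group $K_\nu\subset GL(n,\R)$ centralizing $\rho(G)$, and a measurable frame $p_x:\R^n\to T_xX$ such that, for each $g\in G$,
\[
p_{gx}^{-1}\circ D_xg\circ p_x\in\rho(g)K_\nu\qquad\text{for $\nu$-almost every }x .
\]
\end{theorem}

\begin{lemma}\label{lem:vol}
$G$ preserves $\mu$.
\end{lemma}

\begin{proof}
This is Mautner's argument. The group $G$ acts unitarily and continuously on the $L^2$ half-densities of $X$, and $A$ fixes $f=\sqrt\mu$. For $u$ in a root subgroup, choose $a\in A$ with $a^jua^{-j}\to e$. Then $\|uf-f\|=\|a^jua^{-j}f-f\|\to0$, so $u$ fixes $f$. The root subgroups generate $G$.
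\end{proof}

\section{Algebraic preliminaries}

Modules are real and finite-dimensional, and weights are taken with respect to $\mf a$. Write $\mf a=\bigoplus\mf a_i$ according to the simple factors. See \cite{Knapp} for the standard structure theory.

\begin{lemma}\label{lem:rank}
The span of the Weyl orbit of a nonzero $\chi\in\mf a^*$ contains some $\mf a_i^*$. In particular the orbit contains two independent functionals, and a $G$-module whose weights lie in a one-dimensional subspace is trivial.
\end{lemma}

\begin{proof}
Some root reflection moves $\chi$, so the span contains a root, say in $\mf a_i^*$. The Weyl group acts irreducibly on $\mf a_i^*$, and $\dim\mf a_i\ge2$. The set of weights of a module is Weyl invariant. If it lies in a line, all weights are therefore zero. The kernel of the module is then an ideal containing $\mf a$, so it is $\mf g$.
\end{proof}

\begin{lemma}\label{lem:half}
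Let $Z\in\mf a$ have nonzero component in every $\mf a_i$. For a $G$-module $V$, let $V^{\le0}$ be the sum of the eigenspaces of $Z$ with nonpositive eigenvalue.
\begin{enumerate}
\item The subspaces $gV^{\le0}$, $g\in G$, span $V$.
\item If $w\in gV^{\le0}$ for all $g$ in a nonempty open subset of $G$, then $w$ is fixed by $G$.
\item A vector with bounded $G$-orbit is fixed by $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
On every module $Z$ is diagonalizable with trace zero. On the quotient of $V$ by the span in (1) all its eigenvalues are positive, so this quotient is zero. In (2), analyticity gives $g^{-1}w\in V^{\le0}$ for all $g$. So $Z$ has nonpositive eigenvalues on the submodule generated by $w$, and hence vanishes there. So does the ideal generated by $Z$, which is $\mf g$. A bounded orbit lies in $V^{\le0}$, so (3) follows from (2).
\end{proof}

For an operator $T$ diagonalizable over $\R$, let $\sgn T$ be the operator obtained by replacing each eigenvalue by its sign in $\{-1,0,1\}$.

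\begin{lemma}\label{lem:algebra}
For any representation $\rho$ of $G$ on $V$, the unital algebra $\mc A$ generated by the operators $\sgn\rho(\Ad(g)Z)$, with $g\in G$ and $Z\in\mc D$, contains $\rho(\mf g)$.
\end{lemma}

\begin{proof}
Choose an inner product for which $\rho(G)$ is stable under transposition and $\rho(\mf a)$ is symmetric. Then $\mc A$ and its commutant $\mc B$ are stable under transposition. So both are semisimple, and $\mc A$ is the commutant of $\mc B$. The group $G$ acts on $\mc B$ by conjugation, and it suffices to show that this action is trivial.

Let $U$ be a joint eigenspace of the commuting operators $\sgn\rho(Z)$, $Z\in\mc D$. It is a sum of weight spaces. Its weights have equal signs on a dense set, so they lie in a one-dimensional subspace. The algebra $\mc B$ preserves $U$. The kernel of the restriction $\mc B\to\End(U)$ is one of the finitely many ideals of $\mc B$, so the connected group $G$ preserves it. Hence the image is a $G$-module, and its weights are differences of weights of $U$. By Lemma~\ref{lem:rank} it is trivial. Since $V$ is the sum of the spaces $U$, the module $\mc B$ is trivial.
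\end{proof}

\part{Regularity of the superrigidity data}

\section{Continuity and subexponential growth}\label{sec:cont}

For $Z\in\mc D$, let $S_Z$ be the endomorphism of $TX$ equal to $-1$, $0$ and $1$ on the stable, center and unstable bundles of $\exp Z$. It is H\"older by Theorem~\ref{thm:PH}.

\begin{proposition}\label{prop:holder}
There is a H\"older field of representations $\pi_x:\mf g\to\End(T_xX)$, $x\in X$, such that
\begin{enumerate}
\item $D_xg\circ\pi_x(Y)\circ(D_xg)^{-1}=\pi_{gx}(\Ad(g)Y)$ for all $g\in G$ and $Y\in\mf g$;
\item $\sgn\pi_x(Z)=S_Z(x)$ for all $Z\in\mc D$;
\item $\pi_x=p_x\rho\,p_x^{-1}$ for $\nu$-almost every $x$, whenever $\nu,\rho,p$ are as in Theorem~\ref{thm:super}.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\nu,\rho,p$ and put $\pi^\nu_x=p_x\rho\,p_x^{-1}$. Since $K_\nu$ commutes with $\rho$, this field satisfies (1) almost everywhere, for each $g$. We check that it satisfies (2) almost everywhere.

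Let $Z\in\mc D$ and $a=\exp Z$. If $\pi_x^\nu(Z)v=\lambda v\,$ and $v\neq0$, then $|p_{a^jx}^{-1}Da^jv|$ is comparable to $e^{j\lambda}$ for all $j\in\mathbb Z$. By Poincar\'e recurrence in both time directions, the eigenspaces of $\pi^\nu_x(Z)$ are the Oseledets spaces of $a$, and the eigenvalues are the exponents. So each eigenspace lies in one of $E^s_a,E^c,E^u_a$. The eigenvalues are negative on $E^s_a$, positive on $E^u_a$, and strictly between these two groups on $E^c$. For almost every $x$ this holds for all $Z\in\mc D$. It remains to see that $E^c(x)$ carries no nonzero weight.

Call a weight \emph{central} if its weight space lies in $E^c(x)$. Noncentral weights exist, and they are nonzero. If $\chi$ is central and $\chi'$ is not, then $\chi(Z)<\chi'(Z)$ for all $Z\in\mc D$ with $\chi'(Z)>0$. By density $\chi\le0$ on $\ker\chi'$, so $\chi\in\R\chi'$. A nonzero central weight would thus force all weights onto one line, contrary to Lemma~\ref{lem:rank}. This proves (2) for $\pi^\nu$.

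There are finitely many $n$-dimensional representations of $\mf g$ up to isomorphism. Apply Lemma~\ref{lem:algebra} to their direct sum. This gives $g_i\in G$, $Z_i\in\mc D$ and, for $Y$ in a basis of $\mf g$, noncommutative polynomials $Q_Y$ such that
\[
\rho(Y)=Q_Y\big(\sgn\rho(\Ad(g_1)Z_1),\dots,\sgn\rho(\Ad(g_N)Z_N)\big)
\]
for every $n$-dimensional $\rho$. Define $\pi(Y)=Q_Y\big((g_1)_*S_{Z_1},\dots,(g_N)_*S_{Z_N}\big)$ and extend linearly in $Y$. This field is H\"older, and by (1) and (2) for $\pi^\nu$ it satisfies (3).

By Lemma~\ref{lem:vol} and ergodic decomposition, a closed set of full measure for every $\nu$ has full volume, so it is $X$. Hence every $\pi_x$ is a representation, and (1) holds everywhere. The eigenvalues of $\pi_x(Z)$ now lie in a fixed finite set, on which $\sgn$ agrees with a polynomial. So (2) is also a closed condition, and it holds everywhere.
\end{proof}

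Let $TX=\bigoplus_\chi E^\chi$ be the weight decomposition of $\pi$. The projections $\pr_\chi$ are fixed polynomials in $\pi(Z)$ for a generic $Z\in\mf a$. So the $E^\chi$ are subbundles, as regular as $\pi$. By (1) they are $A$-invariant. By (2), for $Z\in\mc D$ and $a=\exp Z$,
\begin{equation}\label{eq:split}
E^s_a=\bigoplus_{\chi(Z)<0}E^\chi,\qquad E^c=\bigoplus_{\chi(Z)=0}E^\chi,\qquad E^u_a=\bigoplus_{\chi(Z)>0}E^\chi .
\end{equation}
Integrate each $\pi_x$ to $G$ and set
\[
c(g)=Dg\circ\pi(g)^{-1}:TX\to TX .
\]
By (1), $c(g)\pi(g')=\pi(g')c(g)$ for all $g,g'\in G$. Hence $c(g)c(g')=Dg\,c(g')\pi(g)^{-1}=c(gg')$. So $c$ is an action of $G$ by bundle automorphisms, covering the given action. On $E^\chi$ we have $c(\exp Z)=e^{-\chi(Z)}D(\exp Z)$. Norms of bundle maps will denote suprema over $X$.

\begin{lemma}\label{lem:subexp}
For $Z\in\mf a$ and $\ve>0$ there is $C$ such that $\|c(\exp tZ)\|\le Ce^{\ve|t|}$ for all $t\in\R$. The same holds for $\Ad(g)Z$, for each $g\in G$.
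\end{lemma}

\begin{proof}
We use convexity, as in \cite[Section 5.2]{DSVX}. By subadditivity the limit
\[
\ell_\chi(Z)=\lim_{t\to+\infty}\frac1t\log\big\|c(\exp tZ)|_{E^\chi}\big\|
\]
exists. It is finite, subadditive and positively homogeneous in $Z$, hence continuous. We must show that $\ell_\chi\le0$ on $\mf a$. By subadditivity, it suffices to do so on two distinct hyperplanes.

Let $\chi\ne0$. If $Z\in\mc D$ and $\chi(Z)<0$, then $\exp Z$ contracts $E^\chi$, so $\ell_\chi(Z)\le-\chi(Z)$. By continuity $\ell_\chi\le0$ on $\ker\chi$. If $m\in G$ normalizes $A$, then $\pi(m):E^\chi\to E^{m\chi}$ is a continuous isomorphism commuting with $c$, so $\ell_\chi=\ell_{m\chi}$. Lemma~\ref{lem:rank} provides the second hyperplane.

Finally, $E^0\subset E^c$. For any weight $\chi\neq0$ and any $Z\in\mc D$ with $\chi(Z)>0$, domination gives $\ell_0(Z)\le\chi(Z)+\ell_\chi(Z)\le\chi(Z)$. So $\ell_0\le0$ on $\ker\chi$, and again there are two such hyperplanes. The last assertion holds because $c$ is an action.
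\end{proof}

\section{A regularity theorem for invariant sections}\label{sec:reg}

In this section only, $G$ may be any group. Let it act by smooth vector bundle automorphisms on a smooth bundle $\mc E\to X$, covering an action on $X$. It then acts on $\mc E^*$ too. Call a pair $(v,\eta)\in T_xX\times\mc E_x^*$ \emph{contracted} if
\[
\inf_{g\in G}\ |g\eta|\,(1+|Dg\,v|)^k=0\qquad\text{for every }k .
\]

\begin{theorem}\label{thm:reg}
Let $\sigma$ be a $G$-invariant H\"older section of $\mc E$. Let $F:\mc E\to\mc E'$ be a smooth, possibly nonlinear, map to another vector bundle, covering the identity, with $F\circ\sigma=0$. Let $L_x:\mc E_x\to\mc E'_x$ be the fiber derivative of $F$ at $\sigma(x)$. Suppose that for all $x\in X$, all nonzero $\xi\in T_x^*X$ and all nonzero $w\in\ker L_x$, some contracted pair $(v,\eta)$ has $\xi(v)\,\eta(w)\ne0$. Then $\sigma$ is $C^\infty$.
\end{theorem}

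\begin{proof}
Let $\alpha\in(0,1)$ be a H\"older exponent for $\sigma$. Fix an integer $k\ge2$ and put $\beta=k-\frac12$. We show that $\sigma$ is $C^{k-1}$. Write $\|\cdot\|_s$ for the $C^s$ norm.

Take a finite atlas of trivializing charts, a subordinate partition of unity $\tau_j$, and cutoffs $\tau_j'$ supported in the charts and equal to $1$ on $\supp\tau_j$. View $u_j=\tau_j\sigma$ as a compactly supported vector-valued function on $\R^n$. For a Schwartz function $\zeta$ put $\zeta_r(y)=r^{-n}\zeta(y/r)$. Choose a real Schwartz function $\varphi$ whose Fourier transform has compact support and equals $1$ near $0$. Then $\psi=\varphi-\varphi_2$ has $\hat\psi\in C_c^\infty(\R^n\setminus\{0\})$. The scales $r,t$ will range over $\{\frac12,\frac14,\dots\}$. We have the Littlewood--Paley expansion
\begin{equation}\label{eq:LP}
u_j=\varphi*u_j+\sum_t\psi_t*u_j ,
\end{equation}
whose truncation to $t\ge r$ is $\varphi_r*u_j$. Set
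\[
f_r=\sum_j\tau_j'\,(\varphi_r*u_j),\qquad b(r)=\max_j\|\psi_r*u_j\|_0,\qquad
\Omega(r)=r^\beta+\|\sigma-f_r\|_0+r^k\|f_r\|_k .
\]
Since $\sigma$ is $C^\alpha$, we have $b(r)=O(r^\alpha)$, and the smooth sections $f_r$ are bounded in $C^\alpha$ and converge uniformly to $\sigma$. Bernstein's inequality $\|\psi_t*u_j\|_i\le C_it^{-i}b(t)$ \cite[Lemma 2.1]{BCD} gives
\begin{equation}\label{eq:Omega}
\Omega(r)\le Cr^\beta+C\sum_t\min\{1,(r/t)^k\}\,b(t).
\end{equation}

\smallskip
\emph{Step 1. It suffices to prove that $b(r)=o(\Omega(r))$ as $r\to0$.}

For $\ve>0$ the number $M_\ve=\sup_rb(r)/(r^\beta+\ve r^\alpha)$ is finite. Since $0<\alpha<\beta<k$, summing the geometric series in \eqref{eq:Omega} gives
\[
\Omega(r)\le C'(1+M_\ve)(r^\beta+\ve r^\alpha),
\]
with $C'$ independent of $\ve$. If $b=o(\Omega)$, there is $C''$ with $b(r)\le\Omega(r)/(2C')+C''r^\beta$ for all $r$. Then $M_\ve\le\frac12(1+M_\ve)+C''$, so $M_\ve\le1+2C''$. Letting $\ve\to0$ gives $b(r)=O(r^\beta)$. By Bernstein's inequality, \eqref{eq:LP} then converges in $C^{k-1}$.

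\smallskip
Now fix $j$, write $u=u_j$ and $\tau=\tau_j$, and fix $x\in\supp\tau$. Elements of $T_xX$ and $\mc E_x^*$ are extended as constants in the chart. Call $(v,\eta)$ \emph{good} if it is contracted, or if $\eta$ vanishes on $\ker L_x$.

\smallskip
\emph{Step 2. If $(v,\eta)$ is good and $\zeta$ is a Schwartz function, then}
\begin{equation}\label{eq:good}
\big((\partial_v^k\zeta)_r*\eta(u)\big)(y)=o(\Omega(r))\qquad\text{as }(y,r)\to(x,0).
\end{equation}

Put $U=\eta(u)$ and let $\delta>0$. There are $g\in G$ and a smooth function $\Phi:\mc E\to\R$, vanishing on the fibers outside $g(\supp\tau)$, such that
\[
U(y)=\Phi(\sigma(gy))\quad\text{for all }y,\qquad |\Phi'(\sigma(gx))|\,(1+|D_xg\,v|)^k\le\delta ,
\]
where $\Phi'$ is the fiber derivative. Indeed, if the pair is contracted, take $\Phi=(\tau\eta)\circ g^{-1}$ for a suitable $g$, and use the invariance of $\sigma$. Otherwise $\eta=\lambda_x\circ L_x$ for a smooth section $\lambda$ of $(\mc E')^*$. Then take $g=e$ and $\Phi=\tau\,(\eta-\lambda\circ F)$, so that $\Phi'(\sigma(x))=0$.

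Let $U_r(y)=\Phi(f_r(gy))$. By the chain rule in the fixed atlas,
\[
\partial_v^kU_r(y)=\Phi'(f_r(gy))\,D^kf_r(gy)(D_yg\,v,\dots,D_yg\,v)+R_r(y).
\]
Up to a constant depending on $g$, $\Phi$ and $v$, the remainder $R_r$ is bounded by a finite sum of products $\|f_r\|_{i_1}\cdots\|f_r\|_{i_p}$, where $p\ge0$, $1\le i_l\le k-1$ and $\sum i_l\le k$. The interpolation inequality for H\"older norms \cite[Theorem A.5]{Ho} and the bound on $\|f_r\|_\alpha$ give
\[
\|f_r\|_i\le C\|f_r\|_k^{(i-\alpha)/(k-\alpha)},\qquad 1\le i\le k .
\]
In each product the total exponent $(\sum i_l-p\alpha)/(k-\alpha)$ is less than $1$, because $\sum i_l<k$ or $p\ge2$. So for each $\ve>0$ we have $\|R_r\|_0\le\ve\|f_r\|_k+C_\ve$. Since $r^k=o(r^\beta)$, it follows that $r^k\|R_r\|_0=o(\Omega(r))$.

Put $e_r=|U-U_r|+r^k|\partial_v^kU_r|$. The last estimate and the mean value theorem give
\[
\sup_{y,r}\frac{e_r(y)}{\Omega(r)}<\infty,\qquad
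\limsup_{(y,r)\to(x,0)}\frac{e_r(y)}{\Omega(r)}\le C_0\,\delta ,
\]
where $C_0$ depends only on $k$ and the chosen charts and norms, and not on $g$ or $\Phi$. Write $U=(U-U_r)+U_r$ and integrate by parts in the second term. This gives
\[
\big|\big((\partial_v^k\zeta)_r*U\big)(y)\big|\le\int\big(|\partial_v^k\zeta(z)|+|\zeta(z)|\big)\,e_r(y-rz)\,dz .
\]
Divide by $\Omega(r)$. By Fatou's lemma, the upper limit is at most $C_0\delta\int(|\partial_v^k\zeta|+|\zeta|)$. As $\delta$ is arbitrary, \eqref{eq:good} follows.

\smallskip
\emph{Step 3. Conclusion.}

Let $\xi\ne0$, and consider the good pairs $(v,\eta)$ with $\xi(v)\ne0$. A vector annihilated by all these $\eta$ lies in $\ker L_x$, and so is zero by hypothesis. Hence there are good pairs $(v_l,\eta_l)$ such that the $\eta_l$ form a basis of $\mc E_x^*$ and all $\xi(v_l)\ne0$. The same pairs work for nearby $\xi$.

By a partition of unity on $\supp\hat\psi$, we may write $\psi$ as a finite sum of Schwartz functions $\psi'$, for each of which one family $(v_l,\eta_l)$ works on the whole support of $\widehat{\psi'}$. Define $\zeta^l$ by $\widehat{\zeta^l}(\xi)=(i\xi(v_l))^{-k}\,\widehat{\psi'}(\xi)$. Then $\psi'=\partial_{v_l}^k\zeta^l$ for every $l$, so Step 2 applies to every coordinate $\eta_l(\psi'_r*u)$. Therefore $(\psi_r*u)(y)=o(\Omega(r))$ as $(y,r)\to(x,0)$.

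This holds for each $x$ in the compact set $\supp\tau$. Outside any neighborhood of that set, $\psi_r*u=O(r^k)$ uniformly, since $\psi$ decays rapidly. Hence $b(r)=o(\Omega(r))$.
\end{proof}

\section{Smoothness of the invariant structures}\label{sec:smooth}

\subsection{Proof of Theorem~\ref{thm:smooth}}
By \eqref{eq:split}, the theorem follows from the next statement.

\begin{proposition}\label{prop:smooth}
The field $\pi$ is $C^\infty$. Hence so are the bundles $E^\chi$ and the action $c$.
\end{proposition}

\begin{proof}
Let $G$ act on $\mc E=\Hom(\mf g,\End TX)$ by $(gw)(Y)=Dg\circ w(\Ad(g^{-1})Y)\circ Dg^{-1}$. By Proposition~\ref{prop:holder}, $\pi$ is an invariant H\"older section. It satisfies $F\circ\pi=0$, where
\[
F(w)(Y,Y')=[w(Y),w(Y')]-w([Y,Y']).
\]
We verify the hypothesis of Theorem~\ref{thm:reg}. Fix $x$, a nonzero $\xi\in T_x^*X$ and a nonzero $w\in\ker L_x$, so that
\begin{equation}\label{eq:cocycle}
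w([Y,Y'])=[\pi_x(Y),w(Y')]+[w(Y),\pi_x(Y')].
\end{equation}
The space $T_xX$ is a $G$-module through $\pi_x$. The single fiber $\mc E_x$ is a $G$-module through
\[
(g*w)(Y)=\pi_x(g)\,w(\Ad(g^{-1})Y)\,\pi_x(g)^{-1}.
\]
In this module $w$ is not fixed. Otherwise each term on the right of \eqref{eq:cocycle} would equal the left side, and $w$ would vanish on $[\mf g,\mf g]=\mf g$.

Take $Z$ as in Lemma~\ref{lem:half}. By part (1) of that lemma, the open set of $g$ for which $\xi$ is nonzero on $\pi_x(g)(T_xX)^{\le0}$ is nonempty. By part (2), it contains some $g$ with $w\notin g*\mc E_x^{\le0}$. Put $g_t=\exp(t\Ad(g)Z)$. There is then a vector $v$ with $\xi(v)\ne0$ such that $\pi_x(g_t)v$ is bounded for $t\ge0$. There is also $\eta\in\mc E_x^*$ with $\eta(w)\ne0$ and $g_t*\eta=e^{-\lambda t}\eta$ for some $\lambda>0$.

The actions of $g_t$ on $TX$ and $\mc E^*$ differ from these module actions by $c(g_t)$ and by conjugation by $c(g_t)$. Thus for $t\ge0$,
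\[
|Dg_t\,v|\le C\|c(g_t)\|,\qquad |g_t\eta|\le Ce^{-\lambda t}\,\|c(g_t)\|\,\|c(g_{-t})\| .
\]
By Lemma~\ref{lem:subexp}, the pair $(v,\eta)$ is contracted.
\end{proof}

\subsection{Accessibility and the invariant metric}
From now on we also assume that $a=\exp Z$ is accessible for some $Z\in\mc D$. The next lemma combines the Hopf argument with the proof of Sussmann's orbit theorem \cite{Su}. A \emph{partial connection} along a subbundle of $TX$ is a covariant derivative $\nabla_u$ defined for $u$ in that subbundle.

\begin{lemma}\label{lem:hopf}
Let $\tilde a$ be a smooth automorphism of a vector bundle $\mc F\to X$ that covers $a$ and preserves a smooth partial connection along $E^s_a\oplus E^u_a$. Then every measurable $\tilde a$-invariant fiber metric $h$ agrees almost everywhere with a smooth fiber metric.
\end{lemma}

\begin{proof}
Let $\mc V$ be the set of smooth vector fields on $X$ whose flow lifts to a smooth flow of automorphisms of $\mc F$, each preserving $h$ almost everywhere.

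We first show that $\mc V$ contains every smooth field tangent to $E^s_a$. Let $\phi$ be a time-$t$ map of such a field, and let $\Pi_x:\mc F_x\to\mc F_{\phi x}$ be parallel transport along the orbit segment. Let $\Lambda$ be a compact set on which $h$ is continuous. Let $\Lambda'$ be the set of $x$ such that $a^jx$ and $a^j\phi x$ both lie in $\Lambda$ for infinitely many $j>0$. The map $\tilde a^j\Pi_x\tilde a^{-j}$ is parallel transport along a curve whose length tends to $0$. So for $x\in\Lambda'$, the $h$-norms of this map and of its inverse tend to $1$ along those $j$. Since $\tilde a$ preserves $h$, the map $\Pi_x$ is an isometry for almost every $x\in\Lambda'$. Moreover,
\[
\mu(\Lambda')\ge\mu(\Lambda)-\sup_j\ \phi_*\mu\big(a^{-j}(X\setminus\Lambda)\big).
\]
Since $\phi_*\mu\ll\mu$, Lusin's theorem makes the right side as close to $1$ as we wish. This proves the claim. The same argument with $a^{-1}$ applies to $E^u_a$.

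As $E^s_a$ and $E^u_a$ are smooth, accessibility now shows that the flows of $\mc V$ generate a transitive group. This group preserves $\mc V$, so it preserves the distribution $\Delta$ spanned by $\mc V$. Hence $\Delta$ has constant rank, and differentiating its invariance shows that it is involutive. The flows preserve each leaf of $\Delta$, so $\Delta=TX$.

Given $x_0$, choose $n$ fields in $\mc V$ that are independent at $x_0$. Let $\phi_{\mathbf t}=\phi^1_{t_1}\circ\dots\circ\phi^n_{t_n}$ be the composition of their flows, and let $\tilde\phi_{\mathbf t}$ be the composition of the lifts. For every $x$ near $x_0$, the map $\mathbf t\mapsto\phi_{\mathbf t}x$ sends a small ball diffeomorphically onto a neighborhood of $x_0$. By Fubini's theorem we can choose such an $x$ with $h_{\phi_{\mathbf t}x}=(\tilde\phi_{\mathbf t})_*h_x$ for almost every $\mathbf t$. The right side is a smooth metric near $x_0$. These local metrics agree on overlaps.
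\end{proof}

\begin{proposition}\label{prop:metric}
The volume $\mu$ is ergodic, and $c(G)$ preserves a smooth Riemannian metric.
\end{proposition}

\begin{proof}
If $B\subset X$ is measurable and $a$-invariant, apply Lemma~\ref{lem:hopf} to the trivial line bundle, with the trivial connection and the metric $1+\mathbf 1_B$. Since $X$ is connected, $B$ is null or conull. So $\mu$ is ergodic.

We may therefore take $\nu=\mu$ in Theorem~\ref{thm:super} and Proposition~\ref{prop:holder}(3). In the frame $p$, the action $c$ takes values in the compact group $K_\mu$. So it preserves a measurable metric $h$.

To apply Lemma~\ref{lem:hopf} to $c(a)$, we use a variant of the connection of Kanai \cite{Kanai}. For each pair of weights $\chi\ne0$ and $\chi'$, fix $m\in G$ normalizing $A$ with $m\chi'\ne\chi$. For sections $u$ of $E^\chi$ and $w$ of $E^{\chi'}$, set
\[
\nabla_uw=\pi(m)^{-1}\pr_{m\chi'}[u,\pi(m)w].
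\]
This obeys the Leibniz rule in $w$. It is tensorial in $u$, because $\pr_{m\chi'}u=0$. By \eqref{eq:split} it defines a smooth partial connection on $TX$ along $E^s_a\oplus E^u_a$. This connection is $c(a)$-invariant, because $c(a)$ commutes with $\pi(m)$ and is a constant multiple of $Da$ on $E^{m\chi'}$. So $h$ may be taken smooth, and by continuity it is $c(G)$-invariant everywhere.
\end{proof}

\part{Compact group extensions and classification}

\section{Construction of the homogeneous space}\label{sec:fib}

\subsection{A minimal bundle of frames}
The group $G$ acts smoothly, by $p\mapsto c(g)\circ p$, on the bundle of $h$-orthonormal frames $p:\R^n\to T_xX$. Consider its smooth $G$-invariant principal subbundles whose structure group is closed in $O(n)$. Descending chains of compact Lie groups terminate, so there is a minimal such subbundle $P$. Let $K$ be its structure group and $\mf k$ the Lie algebra of $K$. A connected component of $P$ is again such a subbundle, so $P$ is connected. The group $G\times K$ acts on the compact manifold $P$ by $(g,k)p=c(g)\circ p\circ k^{-1}$.

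\begin{lemma}\label{lem:const}
Every smooth equivariant map $\kappa$ from $P$ to a $(G\times K)$-module $M$ is constant.
\end{lemma}

\begin{proof}
The values of $\kappa$ have bounded $G$-orbits, so they are $G$-fixed by Lemma~\ref{lem:half}(3). Thus $\kappa$ is $G$-invariant. The induced continuous map $X\to M/K$ is $G$-invariant, hence constant by ergodicity. So $\kappa$ maps every fiber of $P$ submersively onto one and the same $K$-orbit. A nonempty level set of $\kappa$ is then a smooth $G$-invariant principal subbundle, whose group is the stabilizer of the value. By minimality it is $P$.
\end{proof}

Apply this to $p\mapsto p^{-1}\pi\,p\in\Hom(\mf g,\End\R^n)$, where $G$ acts trivially on the target and $K$ acts by conjugation. The map is equivariant since $c$ commutes with $\pi$. Its constant value is a representation $\rho$ of $G$ on $V=\R^n$ that commutes with $K$. So $V$ is a $(G\times K)$-module. So is $\mf k$, with $G$ acting trivially.

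Let $\theta:TP\to V$ be the tautological form, which projects a tangent vector at $p$ to $X$ and applies $p^{-1}$. Since $Dg=c(g)\pi(g)$, we have $(g,k)^*\theta=\rho(g)k\,\theta$.

\begin{lemma}\label{lem:conn}
$P$ carries a smooth $G$-invariant principal connection $\omega:TP\to\mf k$.
\end{lemma}

\begin{proof}
A principal connection $\omega$ has a $K$-equivariant torsion $T_\omega:P\to\Hom(\Lambda^2V,V)$, defined by $d\theta+\omega\wedge\theta=T_\omega(\theta,\theta)$. The other connections are the forms $\omega+b\circ\theta$, with $b:P\to\Hom(V,\mf k)$ smooth and $K$-equivariant. Their torsion is $T_\omega+\partial b$, where
\[
\partial b(v,v')=b(v)v'-b(v')v .
\]
The linear map $\partial$ is $(G\times K)$-equivariant. It is also injective: if $\partial b=0$, then $\langle b(v)v',v''\rangle$ is symmetric in $v,v'$ and skew in $v',v''$, hence zero. By complete reducibility, the image of $\partial$ has a $(G\times K)$-invariant complement. Exactly one connection $\omega$ has torsion with values in this complement. Since $T_{g^*\omega}(p)=g^{-1}\cdot T_\omega(gp)$, uniqueness gives $g^*\omega=\omega$.
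\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:main}}\label{sec:end}
The form $\Theta=\theta\oplus\omega$ is a $(G\times K)$-equivariant coframe on $P$ with values in $V\oplus\mf k$. For $v\in V\oplus\mf k$, let $\hat v$ be the vector field with $\Theta(\hat v)=v$. For $Y\in\mf g\oplus\mf k$, let $Y_P$ be the vector field generating the action of $\exp tY$ on $P$. The two maps
\[
p\longmapsto\big((v,v')\mapsto\Theta_p([\hat v,\hat v'])\big),\qquad
p\longmapsto\big(Y\mapsto\Theta_p(Y_P)\big)
\]
are smooth and equivariant, so they are constant by Lemma~\ref{lem:const}. Hence the fields $\hat v$ form a finite-dimensional Lie algebra $\mf h$, which contains every $Y_P$.

Since $P$ is compact, $\mf h$ is the algebra of generators of a faithful smooth action of a connected Lie group $H$ on $P$ \cite{Palais}. Evaluation $\mf h\to T_pP$ is an isomorphism at every $p$. So the orbits are open and the stabilizers are discrete. As $P$ is connected and compact, $P=H/\Gamma$ for a cocompact lattice $\Gamma$.

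Since $\mf h$ contains the $Y_P$, the group $G$ acts through a homomorphism $q:G\to H$, and the identity component $K^\circ$ is a compact subgroup of $H$ centralizing $q(G)$. Therefore
\[
\hat X=K^\circ\backslash H/\Gamma=K^\circ\backslash P\longrightarrow K\backslash P=X
\]
is a smooth equivariant finite cover, and the action on $\hat X$ is bi-homogeneous.

It remains to return to the original group, which is $G/\Sigma$ for a discrete central subgroup $\Sigma$. An element $z\in\Sigma$ acts trivially on $X$, so it acts on $P$ by $p\mapsto p\circ\rho(z)^{-1}$. The group $\rho(\Sigma)$ is finite, being central in the connected linear semisimple group $\rho(G)$. So $q$ descends to the finite cover $\hat G=G/(\Sigma\cap\ker\rho)$ of $G/\Sigma$. This proves Theorem~\ref{thm:main}.

If $G/\Sigma$ is simply connected in either sense, then $\rho$ descends to it and $\hat G=G/\Sigma$. If $G/\Sigma$ acts faithfully, then $\ker q\subset\Sigma$, so $\ker q=\Sigma\cap\ker\rho$. This gives the two additions in Remark~\ref{rem:cover}. \qed

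\subsection{Proof of Theorem~\ref{thm:B}}
The Jacobian of any element of $A$ is a continuous $a$-invariant function. By accessibility it is constant, hence equal to $1$. So $A$ preserves the volume.

Take $\mc D$ dense in $\mf b$. By Lemma~\ref{lem:rank}, every nonzero Weyl orbit contains two functionals with independent restrictions to $\mf b$. So a module whose $\mf b$-weights lie in a one-dimensional subspace is trivial. The proofs of Lemma~\ref{lem:algebra} and Proposition~\ref{prop:holder} then apply with $\mf b$-weights in place of weights. The bundles $E^\chi$ are defined as before, for $\chi\in\mf a^*$. The proof of Lemma~\ref{lem:subexp} applies to $Z\in\mf b$, using the hyperplanes $\mf b\cap\ker(m\chi)$ with $m\chi|_{\mf b}\ne0$. In Proposition~\ref{prop:smooth}, choose $Z$ in $\mf b$. Thus $\pi$ is smooth.

The Oseledets argument in Proposition~\ref{prop:holder} also applies to $a$. It shows that, on a dense set of points, each of $E^s_a$ and $E^u_a$ is a sum of weight spaces $E^\chi$ with $\chi\ne0$. There are finitely many such sums, so by continuity and connectedness each bundle equals one of them everywhere. This is all that Lemma~\ref{lem:hopf} and Proposition~\ref{prop:metric} require of \eqref{eq:split}, and the rest of the proof is unchanged. \qed

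\end{document}
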